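\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\We}{\mathrm{We}}
\newcommand{\Rey}{\mathrm{Re}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

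\title{Steady flows of Oldroyd-B fluids at arbitrary Weissenberg number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the steady Oldroyd-B system without stress diffusion has finite energy weak solutions in every bounded Lipschitz domain of $\R^3$, for every force in $H^{-1}$ and all Reynolds and Weissenberg numbers. The upper convected Maxwell fluid is included. The conformation tensor is an integrable function which solves the constitutive equation in the renormalized sense, and there is no defect measure in the momentum equation. We obtain infinitely many solutions that satisfy the energy balance up to an arbitrarily small error. The balance can be made exact for an open and dense set of forces and, for each fixed force with nonzero curl, at all large Weissenberg numbers.
\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 76A10 - 35Q35 - 35D30 - 35A01 - 35A02.}

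\section{Introduction}

We study the steady motion of an incompressible Oldroyd-B fluid \cite{Ol}, the basic model for dilute polymer solutions. In a bounded Lipschitz domain $\Omega\subset\R^3$ the equations are
\begin{equation}\label{physical}
\begin{cases}
\Rey\, u\cdot\nabla u-(1-\alpha)\Delta u+\nabla p=\frac{\alpha}{\We}\diver\sigma+f,\qquad \diver u=0,\qquad u|_{\partial\Omega}=0,\\
\We\,(u\cdot\nabla\sigma-\nabla u\,\sigma-\sigma\nabla u^T)+\sigma=I .
\end{cases}
\end{equation}
Here $u$ is the velocity, $(\nabla u)_{ij}=\partial_ju_i$, and the conformation tensor $\sigma$ takes values in the cone $\Sym_+$ of positive definite elements of the space $\Sym$ of symmetric $3\times3$ matrices. The parameters are the Reynolds number $\Rey\ge0$, the Weissenberg number $\We>0$ and the polymer share $\alpha\in(0,1]$ of the viscosity. The case $\alpha=1$ is the upper convected Maxwell fluid. If we rename $\We\,u$ as $u$ and $\We f/\alpha$ as $f$, we get
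\begin{equation}\label{system}
\begin{cases}
\varrho\, u\cdot\nabla u-\nu\Delta u+\nabla p=\diver\sigma+f,\qquad \diver u=0,\qquad u|_{\partial\Omega}=0,\\
u\cdot\nabla\sigma=\nabla u\,\sigma+\sigma\nabla u^T+I-\sigma,
\end{cases}
\end{equation}
with $\varrho=\Rey/(\alpha\We)$ and $\nu=(1-\alpha)/\alpha$. We work with \eqref{system}, in which a high Weissenberg number appears as a large force.

Smooth solutions obey the energy balance $\cE(u,\sigma)=0$, where
\[
\cE(u,\sigma):=\nu\int_\Omega|\nabla u|^2+\frac12\int_\Omega\tr(\sigma-I)-\langle f,u\rangle .
\]
The natural class is therefore $u\in H^1_0$, $\sigma\in L^1$. In this class $\nabla u\,\sigma$ need not be integrable, so we read the constitutive equation in the renormalized sense of DiPerna and Lions \cite{DL}. Let $\cV$ be the space of divergence-free fields in $C_c^\infty(\Omega;\R^3)$ and $V$ its closure in $H^1_0$.

\begin{definition}\label{d:weak}
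A pair $(u,\sigma)\in V\times L^1(\Omega;\Sym_+)$ is a weak solution of \eqref{system} if
\begin{equation}\label{momentum}
\int_\Omega(\nu\nabla u-\varrho\,u\otimes u+\sigma):\nabla\varphi=\langle f,\varphi\rangle\qquad\text{for all }\varphi\in\cV,
\end{equation}
and if for all $\beta\in C^1_c(\Sym_+)$, in the sense of distributions,
\begin{equation}\label{renorm}
\diver(\beta(\sigma)u)=\beta'(\sigma)\big[\nabla u\,\sigma+\sigma\nabla u^T+I-\sigma\big].
\end{equation}
\end{definition}

The constitutive equation can be integrated along the flow $X_t$ of $u$. Let $F_s(x)$ be the value at $t=0$ of the solution of $\dot G=\nabla u(X_t(x))G$, $G(-s)=I$. For smooth $u$ this is $\nabla X_s(X_{-s}(x))$. One finds Lodge's formula \cite{Lo}
\begin{equation}\label{lodge}
\sigma(x)=\int_0^\infty e^{-s}F_s(x)F_s(x)^T\,ds .
\end{equation}
The integral diverges at any stagnation point where the stretching rate exceeds $1/2$. Thus, even for smooth $u$, the size of $\sigma$ depends on the long time dynamics of the streamlines.

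Let us recall what is known. Renardy \cite{Re} constructed steady solutions for small data; see also Guillop\'e and Saut \cite{GuS}. Chupin and Martin \cite{CM} obtained steady weak solutions after adding stress diffusion, and for the upper convected derivative they still need restrictions on the data. For the evolution problem, large weak solutions are known for the corotational model \cite{LM} and for several models with better stress bounds \cite{Ma}. Those proofs propagate compactness from the initial time, which is not possible in a steady problem. For time dependent Hookean dumbbells with diffusion, Barrett and S\"uli \cite{BS} constructed subsolutions whose stress contains a positive semidefinite defect measure. We refer to \cite{RT} for a survey. To our knowledge, the existence of steady three-dimensional Oldroyd-B flows for general large data has remained open. Our first result gives it in the class of Definition \ref{d:weak}.

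\begin{theorem}\label{t:exist}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $\varrho,\nu\ge0$ and $f\in H^{-1}(\Omega;\R^3)$. For every $\delta>0$ there are infinitely many weak solutions of \eqref{system} with $\cE(u,\sigma)=\delta$ and the following properties.
\begin{enumerate}
\item[\rm(P)] The velocity is continuous on $\overline\Omega$ and $\det\sigma\ge1$. Formula \eqref{lodge} holds a.e., with $X$ the DiPerna--Lions flow of $u$. Equation \eqref{renorm} also holds for $\beta(\sigma)=\log\sigma$, with right hand side in $L^1$.
\end{enumerate}
\end{theorem}

By (P) the stress is determined by the velocity, and $(u,\log\sigma)$ is a distributional solution of the log-conformation form of the model \cite{FK}.

The proof is by convex integration, which De Lellis and Sz\'ekelyhidi \cite{DS} brought into fluid mechanics. Concentrated perturbations were introduced by Buckmaster and Vicol \cite{BV} and by Modena and Sz\'ekelyhidi \cite{MS}. They were used for steady flows in \cite{Lu} and for power-law fluids in \cite{BMS}. Non-uniqueness for time dependent, hyperviscous, compressible models of Oldroyd type is studied in \cite{LQZZ}. As in the scheme of Giri and Sorella \cite{GS} for the continuity equation, our perturbation of the velocity is autonomous and small in a Sobolev norm, while the error is absorbed by the transported quantity, which is only controlled in $L^1$. Oscillating shears that act on a frozen-in field appear in the work of Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP}.

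Our second result removes the error in the energy balance for generic forces and for large forces.

\begin{theorem}\label{t:energy}
For $\varrho,\nu\ge0$ there is a set $\cG(\varrho,\nu)\subset H^{-1}(\Omega;\R^3)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For every $f\in\cG(\varrho,\nu)$ there are infinitely many weak solutions with {\rm(P)} and $\cE(u,\sigma)=0$.
\item $\cG(\varrho,\nu)$ is open and dense in $H^{-1}$.
\item If $\curl f\ne0$ and $N>0$, there is $\Lambda_0$ such that $\Lambda f\in\cG(\varrho,\nu)$ for all $\Lambda\ge\Lambda_0$ and $\varrho,\nu\le N$.
\end{enumerate}
In particular, for fixed $\Rey$, $\alpha$ and $f$ with $\curl f\neq0$, system \eqref{physical} has infinitely many weak solutions with exact energy balance at every sufficiently large Weissenberg number.
\end{theorem}

The set $\cG$ cannot contain all forces: if $f=0$, the only solution with $\det\sigma\ge1$ and $\cE\le0$ is the state of rest. We do not know whether every force admits at least one solution with $\cE\le 0$. We also do not claim that $\nabla u\,\sigma\in L^1$. The method does not cover two dimensions, because the stress is carried by surfaces that contain both the velocity and a second, prescribed direction.

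The main new points of the proof are the following.
\begin{itemize}
\item The constitutive equation is solved exactly at every step. A prescribed stress is produced by two successive shears on a thin family of stream surfaces. Their effects on $\sigma$ multiply, while their costs in $H^1$ only add.
\item In a steady flow the same particles come back to the perturbation and are stretched again, which could make \eqref{lodge} diverge. We place the perturbation on a set whose return time is much longer than the logarithm of the stretching factor.
\item The iteration starts from an approximate solution of a variational inequality in which the strain rate is constrained to stay below $1/2$. The Lagrange multiplier is a positive stress, and the work done on it is almost exactly what the polymers need in order to carry it.
\end{itemize}

\section{Preliminary lemmas}

Matrices carry the Frobenius norm, $Du=\frac12(\nabla u+\nabla u^T)$, and $\|u\|_V=\|\nabla u\|_{L^2}$. Elements of $V$ are extended by zero to $\R^3$.

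\subsection{Stable fields}
We call $u\in\cV$ \emph{stable} if there are $M\ge1$ and $\eta\in(0,\frac12]$ such that
\begin{equation}\label{stable}
\sup_x|\nabla X_s(x)|^2\le Me^{(1-2\eta)s}\qquad\text{for all }s\ge0 .
\end{equation}
In this case $\sigma_u$ denotes the right hand side of \eqref{lodge}.

\begin{lemma}\label{l:stable}
Let $u$ be stable.
\begin{enumerate}[\rm(i)]
\item $\sigma_u$ is continuous and $\det\sigma_u\ge1$. Along each trajectory $x(t)$, with $G(t,s)=\nabla X_{t-s}(x(s))$ and $t_0\le t$,
\begin{equation}\label{duhamel}
\sigma_u(x(t))=e^{t_0-t}G(t,t_0)\sigma_u(x(t_0))G(t,t_0)^T+\int_{t_0}^te^{s-t}G(t,s)G(t,s)^T\,ds .
\end{equation}
\item $(u,\sigma_u)$ satisfies \eqref{renorm}, and
\begin{equation}\label{identities}
\int_\Omega\sigma_u:\nabla u=\frac12\int_\Omega\tr(\sigma_u-I),\qquad\int_\Omega\tr\sigma_u^{-1}=3|\Omega| .
\end{equation}
\item If $u_n\in\cV$ and $u_n\to u$ in $C^1$, then $u_n$ is stable for large $n$ and $\sigma_{u_n}\to\sigma_u$ uniformly.
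\end{enumerate}
\end{lemma}

\begin{proof}
The integral \eqref{lodge} converges uniformly. Since $\det F_s=1$ and $\log\det$ is concave, $\det\sigma_u\ge1$. Splitting the integral at $s=t-t_0$ gives \eqref{duhamel}.

By \eqref{duhamel}, $\sigma_u$ solves the constitutive equation along trajectories. For $\beta\in C^1(\Sym_+)$ and $\varphi\in C^1(\overline\Omega)$, the integral $\int_\Omega(\beta(\sigma_u)\varphi)\circ X_t$ is constant in $t$. Differentiating it gives \eqref{renorm}. The choices $\varphi=1$ and $\beta=\tr$ or $\beta=\log\det$ give \eqref{identities}.

By submultiplicativity, $u$ is stable if and only if $\sup_x|\nabla X_{s_0}|^2<e^{s_0}$ for some $s_0>0$. Hence \eqref{stable} holds with uniform constants in a $C^1$ neighbourhood of $u$, and (iii) follows by dominated convergence.
\end{proof}

\begin{lemma}\label{l:limit}
Let $u_q$ be stable, with $u_q\to u$ in $V\cap C(\overline\Omega)$ and $\sigma_{u_q}\to\sigma$ in $L^1$. Then $(u,\sigma)$ satisfies \eqref{renorm} and {\rm(P)}.
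\end{lemma}

\begin{proof}
We may assume that $\sigma_{u_q}\to\sigma$ a.e. Then $\det\sigma\ge1$, and $\sigma^{-1}\in L^1$ by \eqref{identities} and Fatou's lemma. Equation \eqref{renorm} passes to the limit for $\beta\in C^1_c(\Sym_+)$.

Let $\beta_k(\sigma)=\zeta(k^{-1}\log\tr\sigma)\log\sigma$, where $\zeta\in C_c^\infty(\R)$ and $\zeta(0)=1$. Near the set $\{\det\ge1\}$ its entries agree with functions in $C^1_c(\Sym_+)$. Computing in an eigenbasis of $\sigma$ and using $(a+b)\frac{\log a-\log b}{a-b}\le2+|\log a-\log b|$, we find
\[
\big|\beta_k'(\sigma)[\nabla u\,\sigma+\sigma\nabla u^T+I-\sigma]\big|\le C(1+|\nabla u|)(1+|\log\sigma|)+C|\sigma^{-1}| .
\]
The right hand side is integrable, because $|\log\sigma|\le C\log\tr\sigma\in L^2$. Letting $k\to\infty$ gives \eqref{renorm} for $\beta=\log$.

By the stability theorem of \cite{DL}, the flows $X^q_t$ converge in measure to the measure preserving flow $X_t$ of $u$. Hence $\nabla u_q\circ X^q_t\to\nabla u\circ X_t$ in $L^1_{\rm loc}(dt\,dx)$. Along a subsequence, for a.e. $x$, we get $F^q_s(x)\to F_s(x)$ locally uniformly in $s$. So \eqref{duhamel} passes to the limit in measure, and for each $t>0$
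\[
\sigma=\int_0^te^{-s}F_sF_s^T\,ds+e^{-t}F_t\,(\sigma\circ X_{-t})\,F_t^T\qquad\text{a.e.}
\]
In particular $e^{-s}|F_s|^2\in L^1((0,\infty)\times\Omega)$, so $e^{-t}|F_t|^2\to0$ in $L^1$ along some sequence $t\to\infty$. Since $\sigma\circ X_{-t}$ has the same distribution as $\sigma$, the last term tends to zero in measure along this sequence. This proves \eqref{lodge}.
\end{proof}

\subsection{Antidivergences}
On $V$ we have $\int\nabla v:\nabla\varphi=2\int Dv:\nabla\varphi$. By the Riesz theorem, every $g\in V'$ can be written as
\begin{equation}\label{antidiv}
\langle g,\varphi\rangle=\int_\Omega E:\nabla\varphi,\qquad E\in L^2(\Omega;\Sym),\qquad\|E\|_{L^2}\le2\|g\|_{V'} .
\end{equation}
Multiples of the identity do not act on divergence-free fields. Hence any $E\in L^1(\Omega;\Sym)$ can be replaced in such a formula by
\begin{equation}\label{sharp}
E^\sharp:=E+|E|I,\qquad\text{which satisfies}\quad E^\sharp\ge0,\quad\tr E^\sharp\le5|E| .
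\end{equation}
We measure errors $P\in L^1(\Omega;\Sym)$ with the seminorm
\[
[P]:=\Big|\int_\Omega\tr P\Big|+\inf\Big\{\|E\|_{L^1}:\ E\in L^1(\Omega;\Sym),\ \int_\Omega(P-E):\nabla\varphi=0\ \text{ for all }\varphi\in\cV\Big\}.
\]
Clearly $[P]\le3\|P\|_{L^1}$.

\subsection{Fields with bounded strain rate}
Fix $\kappa\in[\frac14,\frac12)$ and let
\[
\cK:=\{\varphi\in\cV:\ D\varphi\le\kappa I\}.
\]
This set is convex. It is bounded in $V$ uniformly in $\kappa$, because $D\varphi$ is trace free. Its elements are stable, since their flows satisfy $|\nabla X_s|\le\sqrt3e^{\kappa s}$.

\begin{lemma}\label{l:density}
Every $\varphi\in V$ with $D\varphi\le\kappa I$ a.e. lies in the closure of $\cK$ in $V$.
\end{lemma}

\begin{proof}
The field $\varphi$ has compact support in $\R^3$ and $D\varphi$ is bounded. By Korn's inequality $\nabla\varphi\in L^{12}$, and so $\varphi$ is bounded. Its mollification $\psi$ at scale $\eps^2$ satisfies $D\psi\le\kappa I$ and $\|\nabla\psi\|_{L^\infty}\le C\eps^{-1/2}$.

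Since $\Omega$ is Lipschitz, it has an outward transversal field $\xi\in C_c^\infty(\R^3;\R^3)$. For small $\eps$ the map $Y=\mathrm{id}+\eps\xi$ satisfies $\operatorname{dist}(Y(x),\Omega)\ge c\eps$ for all $x\notin\Omega$. Hence the Piola transform $\varphi_\eps=(\det\nabla Y)(\nabla Y)^{-1}\psi\circ Y$ belongs to $\cV$. Moreover $\nabla\varphi_\eps=\nabla\psi\circ Y+O(\eps^{1/2})$ uniformly. For suitable $C$, the fields $(1-C\eps^{1/2})\varphi_\eps$ lie in $\cK$ and converge to $\varphi$ in $V$.
\end{proof}

\begin{lemma}\label{l:lsc}
Let $u_n\in\cK$ and $u_n\rightharpoonup u$ in $V$. There is a bounded tensor field $\sigma$, depending only on $u$, such that every weak $L^2$ limit point $\bar\sigma$ of $\sigma_{u_n}$ satisfies $\bar\sigma\ge\sigma$. If $u_n\to u$ strongly in $V$, then $\sigma_{u_n}\to\sigma$ in $L^2$.
\end{lemma}

\begin{proof}
The matrices $F^n_s$ associated with $u_n$ are bounded by $\sqrt3e^{\kappa s}$, equal $I$ outside $\Omega$, and have divergence-free columns. They solve
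\begin{equation}\label{Feq}
\partial_sF+u\cdot\nabla F=\nabla u\,F,\qquad F_0=I,
\end{equation}
with $u_n$ in place of $u$. Since $(\nabla u\,F)_{ik}=\partial_j(u_iF_{jk})$ and $u_n\to u$ in $L^2$, every weak-$*$ limit point $F$ solves \eqref{Feq}. By the commutator lemma of \cite{DL}, locally bounded solutions of the differential equation in \eqref{Feq} satisfy
\begin{equation}\label{Fenergy}
\int_\Omega|F_s|^2=\int_\Omega|F_0|^2+2\int_0^s\!\!\int_\Omega Du:FF^T .
\end{equation}
We apply this to the difference of two solutions and use $Du\le\kappa I$. Gr\"onwall's lemma shows that $F$ is unique. Set $\sigma=\int_0^\infty e^{-s}F_sF_s^T\,ds$.

Every weak-$*$ limit point $P$ of $F^n(F^n)^T-FF^T$ is positive semidefinite, which gives $\bar\sigma\ge\sigma$. If $u_n\to u$ in $V$, we pass to the limit in \eqref{Fenergy} for $F^n$ and subtract \eqref{Fenergy} for $F$. We get $\int\tr P_s\le2\kappa\int_0^s\int\tr P$, so $P=0$. Then $F^n\to F$ in $L^2_{\rm loc}$, and the uniform bound gives $\sigma_{u_n}\to\sigma$ in $L^2$.
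\end{proof}

\section{Building blocks}

Let $Q=(-\ell,\ell)^2$. We use coordinates $(t,y)=(t,y_1,y_2)$, with basis $\ee_0,\ee_1,\ee_2$, and write $\partial_i=\partial_{y_i}$. A \emph{flow box} for $u\in\cV$ is a smooth embedding $\Psi:[-\ell,2\ell]\times\overline Q\to\Omega$ such that
\[
\partial_t\Psi=u\circ\Psi,\qquad\det\nabla\Psi=1 .
\]
We denote its image by $\cB$ and regard $t,y_1,y_2$ also as functions on $\cB$.

If $u(x_0)$ and $e$ are linearly independent, there is a map $\Psi$ with $\Psi(0)=x_0$ and $\partial_1\Psi(0)\parallel e$ which is a flow box for all small $\ell$. To see this, choose $e'$ with $\det(u(x_0),e,e')>0$. The map $X_t(x_0+y_1e+y_2e')$ has a Jacobian $j(y)$ which is independent of $t$ and positive near $0$. It remains to replace $y_1$ by $\int_0^{y_1}j(r,y_2)\,dr$.

A \emph{sheet stress} in the box is a tensor field $S$, zero outside $\cB$, of the form
\begin{equation}\label{sheet}
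S\circ\Psi=\chi(t)^2\phi(y)^2\,\partial_1\Psi\otimes\partial_1\Psi,\qquad\chi\in C_c^\infty((\ell,2\ell)),\quad\phi\in C_c^\infty(Q).
\end{equation}
It is a tension along the stream surfaces $\{y_2=\text{const}\}$. For this reason it can be moved between neighbouring surfaces at little cost.

\begin{lemma}\label{l:osc}
If $k_n\rightharpoonup0$ weakly-$*$ in $L^\infty(-\ell,\ell)$, then $[k_n(y_2)S]\to0$.
\end{lemma}

\begin{proof}
We have $\int k_n(y_2)\tr S\to0$. Since $S\nabla y_2=0$, we also have $\diver(k_n(y_2)S)=k_n(y_2)\diver S$. This tends to zero weakly in $L^2$, hence strongly in $V'$. Now use \eqref{antidiv}.
\end{proof}

\subsection{Sets with a long return time}
We say that $u\in\cV$ is \emph{non-resonant} for $\Psi$ if $\partial_t\Psi=u\circ\Psi$ for $t\in[0,2\ell]$ and if, for a.e. $y\in Q$, the trajectory of $\Psi(0,y)$ does not meet the curve
\[
\Gamma_y:=\{\Psi(0,y'):\ y'\in Q,\ y_2'=y_2\}
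\]
at any positive time. We use the first third of the box to arrange this, by a transversality argument of Kupka--Smale type (compare \cite{Ro}).

\begin{lemma}\label{l:generic}
Let $\Psi$ be a flow box for $u$. There are fields $w\in\cV$, vanishing outside $O:=\Psi((-\ell,0)\times Q)$ and arbitrarily small in $C^1$, such that $u+w$ is non-resonant for $\Psi$.
\end{lemma}

\begin{proof}
Let $(w_i)_{i\ge1}$ be a sequence of divergence-free fields in $C_c^\infty(O;\R^3)$ which is dense among such fields in the uniform norm. Choose $\eps_i>0$ with $\eps_i\|w_i\|_{C^i}\le2^{-i}\eps$. Set $w^\omega=\sum_i\eps_i\omega_iw_i$, where the $\omega_i$ are independent and uniformly distributed in $[-1,1]$. Let $X^\omega$ be the flow of $u+w^\omega$. By Fubini's theorem it suffices to fix $y\in Q$ and show that, almost surely, $\gamma(s):=X^\omega_s(\Psi(0,y))$ avoids $\Gamma_y$ for $s>0$.

Suppose that $\gamma$ meets $\Gamma_y$ at a positive time. The meeting times are at least $2\ell$ apart, so there is a first one, $s$. Since $\gamma(0)\in\Gamma_y$, the curve $\gamma$ is injective on $(0,s]$. The vector $\zeta=\nabla y_2(\gamma(s))$ is orthogonal to $\dot\gamma(s)=\partial_t\Psi$ and to the tangent $\partial_1\Psi$ of $\Gamma_y$. We have
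\[
\zeta\cdot\partial_{\omega_i}\gamma(s)=\eps_i\int_0^s\zeta\cdot\nabla X^\omega_{s-r}(\gamma(r))\,w_i(\gamma(r))\,dr=\eps_i\langle\mathfrak m,w_i\rangle ,
\]
where $\mathfrak m$ is a vector measure on the arc $\gamma((0,s))$ with nowhere vanishing density. The arc lies in $O$ just before time $s$, so $\mathfrak m\ne0$ in $O$.

If $\langle\mathfrak m,w_i\rangle=0$ for all $i$, then by de Rham's theorem $\mathfrak m$ is the gradient of a function in $BV_{\rm loc}(O)$. This is impossible, because such a gradient vanishes on sets of zero $\mathcal H^2$ measure \cite[Lemma 3.76]{AFP}. Hence, for some $i$, the map $(s,\omega_i)\mapsto\gamma(s)\in\R^3$ meets the curve $\Gamma_y$ transversally.

For fixed $i$ and fixed $(\omega_j)_{j\ne i}$, transversal meetings are isolated in the $(s,\omega_i)$ plane. They therefore occur for only countably many $\omega_i$, and this event has probability zero. We conclude by summing over $i$.
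\end{proof}

The next lemma provides a set that plays the role of the base of a Rokhlin tower. Towers are a standard tool for perturbing derivative cocycles, see for instance \cite{Bo}. Here the base must also be close to a union of strips $\{y_2\in J\}$, so that Lemma \ref{l:osc} applies.

\begin{lemma}\label{l:sparse}
Let $u$ be non-resonant for $\Psi$ and let $S$ be as in \eqref{sheet}. Let $\theta\in(0,1)$ and $T=\theta^{-1/2}$. There are a bounded function $h=h(y_2)\ge0$, an open set $U\Subset Q$ and $\tilde\phi\in C_c^\infty(U)$ such that, with $C$ independent of $\theta$,
\begin{gather}
[(h-1)S]\le\theta,\qquad\|\tilde\phi^2-h\phi^2\|_{L^1(Q)}\le C\theta^{1/2},\qquad|U|\le C\theta,\qquad\|\tilde\phi\|_{L^\infty}\le C\theta^{-1/2},\label{sparse}\\
X_s(\Psi(0,y))\notin\Psi(\{0\}\times U)\qquad\text{for all }y\in U,\ 0<s\le T+2\ell .\label{noreturn}
\end{gather}
\end{lemma}

\begin{proof}
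Let $K\subset Q$ be a closed square containing $\supp\phi$. Divide $[-\ell,\ell]$ into $n$ equal closed intervals, and select each of them independently with probability $\theta$. Let $J_n$ be the union of the selected intervals, and put $h_n=\theta^{-1}\mathbf 1_{J_n}$ and $Z_n=\{y\in K:y_2\in J_n\}$. Let $Z_n'$ be the set of $y\in Z_n$ such that $X_s(\Psi(0,y))\in\Psi(\{0\}\times Z_n)$ for some $s\in(0,T+2\ell]$. Return times are at least $2\ell$, so $Z_n'$ is compact.

During $(0,T+2\ell]$ the trajectory of $\Psi(0,y)$ meets $\Psi(\{0\}\times K)$ at most $N=1+T/(2\ell)$ times. For a.e. $y$, none of these points has second coordinate $y_2$, and $y_2$ is not an endpoint of any interval. For such $y$ and large $n$, independence gives $\mathbb P(y\in Z_n')\le2N\theta^2$. Therefore
\[
\limsup_{n\to\infty}\mathbb E|Z_n'|\le2N\theta^2|Q|\le C\theta^{3/2}.
\]
Also $\int_{-\ell}^r(h_n-1)$ has mean zero and variance at most $C/(n\theta)$, uniformly in $r$. By Markov's inequality we can choose, for all large $n$, realizations such that $|Z_n'|\le C\theta^{3/2}$ and $h_n\rightharpoonup1$ weakly-$*$.

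By Lemma \ref{l:osc} we can fix $n$ such that $[(h_n-1)S]\le\theta$ and $|Z_n|\le2\theta|Q|$. Set $h=h_n$ and $U=\operatorname{int}Z_n\setminus Z_n'$. Then \eqref{noreturn} holds, and $\|\theta^{-1}\mathbf 1_U\phi^2-h\phi^2\|_{L^1}\le C\theta^{1/2}$. Finally take $\tilde\phi=\theta^{-1/2}\phi\,\zeta$, with $\zeta\in C_c^\infty(U;[0,1])$ sufficiently close to $\mathbf 1_U$ in $L^1$.
\end{proof}

\subsection{Oscillating shears}
Let $\{i,j\}=\{1,2\}$. Let $c$ be a smooth function on $[0,2\ell]\times\overline Q$ such that $\partial_tc$ has compact support in $(0,2\ell)\times Q$. For $\lambda\ge1$ define
\[
W^{ij}[c,\lambda]:=\partial_iH\,\ee_j-\partial_jH\,\ee_i,\qquad H:=\lambda^{-2}\,\partial_tc\,\cos(\lambda y_j).
\]
This field is divergence free, has no $\ee_0$ component, and is supported in $\supp\partial_tc$.

\begin{lemma}\label{l:shear}
Let $W=W^{ij}[c,\lambda]$. Let $(s,y(s))$ be the trajectory of $\ee_0+W$ with $y(t)=y$, and let $G(t,s)$ be the differential of the flow along it from time $s$ to time $t$. Then, uniformly in $y$ and $0\le s\le t\le2\ell$, and with constants depending on $c$,
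\begin{gather*}
|W|+|y(s)-y|=O(\lambda^{-1}),\qquad\nabla W=\partial_tc\,\cos(\lambda y_j)\,\ee_i\otimes\ee_j+O(\lambda^{-1}),\\
G(t,s)=I+\big(c(t,y)-c(s,y)\big)\cos(\lambda y_j)\,\ee_i\otimes\ee_j+O(\lambda^{-1}).
\end{gather*}
\end{lemma}

\begin{proof}
The first line follows by differentiation. Since $W\cdot\ee_j=O(\lambda^{-2})$, the phase $\lambda y_j$ changes by $O(\lambda^{-1})$ along the trajectory. So the coefficient of the linearized equation at time $r$ is $\partial_tc(r,y)\cos(\lambda y_j)\,\ee_i\otimes\ee_j+O(\lambda^{-1})$. As $(\ee_i\otimes\ee_j)^2=0$, the formula for $G$ follows from Gr\"onwall's lemma.
\end{proof}

\section{Iteration scheme}

For stable $u$ define the residual $\cR_u\in V'$ by
\[
\langle\cR_u,\varphi\rangle:=\langle f,\varphi\rangle-\int_\Omega(\nu\nabla u-\varrho\,u\otimes u+\sigma_u):\nabla\varphi .
\]
By \eqref{identities},
\begin{equation}\label{resenergy}
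\langle\cR_u,u\rangle=-\cE(u,\sigma_u).
\end{equation}
A \emph{subsolution} is a pair $(u,R)$, with $u$ stable and $R\in L^1(\Omega;\Sym)$ positive semidefinite, such that
\begin{equation}\label{subsol}
\langle\cR_u,\varphi\rangle=\int_\Omega R:\nabla\varphi\qquad\text{for all }\varphi\in\cV .
\end{equation}
Its \emph{defect} is
\[
d(u,R):=\cE(u,\sigma_u+R)=\cE(u,\sigma_u)+\frac12\int_\Omega\tr R .
\]
The inductive step turns a fixed fraction of $R$ into polymer stress.

\begin{prop}\label{p:step}
For every subsolution $(u,R)$ and every $\eps>0$ there is a subsolution $(u',R')$ such that
\begin{enumerate}[\rm(a)]
\item $\|u'-u\|_V+\|u'-u\|_{L^\infty}\le\eps$;
\item $\|\sigma_{u'}-\sigma_u\|_{L^1}\le\int_\Omega\tr R+\eps$;
\item $\int_\Omega\tr R'\le\frac{19}{20}\int_\Omega\tr R+\eps$;
\item $|d(u',R')-d(u,R)|\le\eps$.
\end{enumerate}
\end{prop}

We will deduce it from the following statement about a single box.

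\begin{prop}\label{p:box}
Let $u$ be stable, let $S$ be a sheet stress in a flow box $\cB$ for $u$, and let $\eps>0$. There is a stable field $u'$, equal to $u$ outside $\cB$, such that
\[
\|u'-u\|_V+\|u'-u\|_{L^\infty}+[\sigma_{u'}-\sigma_u-S]\le\eps,\qquad\|\sigma_{u'}-\sigma_u\|_{L^1}\le\int_\Omega\tr S+\eps .
\]
\end{prop}

In the rest of this section we construct the field $u'$ of Proposition \ref{p:box}.

\subsection{Choice of the parameters}
By Lemmas \ref{l:generic} and \ref{l:stable}(iii) we may assume that $u$ is non-resonant for $\Psi$. From now on only the part $t\in[0,2\ell]$ of the box is used. Fix $M$ and $\eta$ as in \eqref{stable}. For a small $\theta>0$ set
\[
A=\theta^{-1/6},\qquad T=\theta^{-1/2},
\]
and take $h,U,\tilde\phi$ from Lemma \ref{l:sparse}. Note that $\|\tilde\phi\|_{L^2}\le C$. We will then choose a large frequency $\lambda$, and last of all a large frequency $\mu$. Constants $C$ may depend on $u,\Psi,\chi,\phi$, but not on $\theta,\lambda,\mu$.

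\subsection{Definition of the perturbation}
In the coordinates of the box, the tensors $\sigma_u$ and $I$ become
\[
\tau=(\nabla\Psi)^{-1}(\sigma_u\circ\Psi)(\nabla\Psi)^{-T},\qquad g=(\nabla\Psi)^{-1}(\nabla\Psi)^{-T}.
\]
Both are continuous and uniformly positive definite, and $g$ is smooth.

Let $W$ be a smooth divergence-free field with no $\ee_0$ component and with compact support in $(0,2\ell)\times U$. We define the stress after one passage, $\tau^W$, as follows. It equals $\tau$ at $t=0$, and along the trajectories $z(t)$ of $\ee_0+W$, with differentials $G(t,s)$, it satisfies
\begin{equation}\label{onepass}
\tau^W(z(t))=e^{t_0-t}G(t,t_0)\tau^W(z(t_0))G(t,t_0)^T+\int_{t_0}^te^{s-t}G(t,s)g(z(s))G(t,s)^T\,ds .
\end{equation}
This is \eqref{duhamel} in the coordinates of the box. In particular $\tau^W=\tau$ for $y\notin U$.

\emph{The first shear.} Let $\psi\in C_c^\infty(U;[0,1])$ equal $1$ on $\supp\tilde\phi$. Let $\rho(t)$ increase smoothly from $0$ to $1$, with $\supp\rho'\subset(0,\ell)$. Set
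\[
W_1:=W^{21}[A\rho(t)\psi(y),\lambda],\qquad\tau^1:=\tau^{W_1}.
\]
By Lemma \ref{l:shear}, for large $\lambda$ we have
\begin{equation}\label{first}
|W_1|\le\theta,\qquad|\nabla W_1|+|G(t,s)|\le CA,\qquad|\tau^1|\le CA^2 .
\end{equation}
For $t\ge\ell$ and $y\in\supp\tilde\phi$ the same lemma gives $G(t,0)^T\ee_2=\ee_2+A\cos(\lambda y_1)\ee_1+O(\lambda^{-1})$. We keep only the first term in \eqref{onepass}, with $t_0=0$, and obtain at these points
\begin{equation}\label{lower}
\tau^1_{22}(t,y)\ge C^{-1}\big(1+A^2\cos^2(\lambda y_1)\big).
\end{equation}
The mean value of $(1+A^2\cos^2)^{-1}$ is $(1+A^2)^{-1/2}$. We can therefore fix $\lambda$ so large that, in addition,
\begin{equation}\label{Bdef}
B(y):=\frac{|\tilde\phi(y)|}{\sqrt{1+A^2\cos^2(\lambda y_1)}}\qquad\text{satisfies}\qquad\int_QB^2\le\frac CA .
\end{equation}

\emph{The second shear.} For $t\in[\ell,2\ell]$ we have $\partial_t\tau^1+\tau^1=g$. Let $m$ solve $\partial_tm+m=g_{22}$ on this interval, with a smooth datum at $t=\ell$ lying between $\tau^1_{22}$ and $\tau^1_{22}+1$. Then $m$ is smooth and
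\begin{equation}\label{mclose}
\tau^1_{22}\le m\le\tau^1_{22}+1\qquad\text{for }t\in[\ell,2\ell].
\end{equation}
Define
\[
b:=\chi\,\tilde\phi\,\sqrt{2/m},\qquad W_2:=W^{12}[b,\mu],
\]
where $b=0$ for $t\le\ell$. By \eqref{lower} we have $|\partial_tm|\le Cm$ on $\supp b$, and
\begin{equation}\label{bbound}
|b|+|\partial_tb|\le CB\le C\theta^{-1/2}.
\end{equation}
Finally, set
\[
W:=W_1+W_2,\qquad u':=u+(\nabla\Psi\,W)\circ\Psi^{-1},\qquad\cT:=\Psi([0,2\ell]\times U).
\]
Then $u'\in\cV$, and $u'-u$ has compact support in the interior of the tube $\cT$.

\section{Proof of Propositions \ref{p:box} and \ref{p:step}}

\subsection{Estimates on the perturbation}
By Lemma \ref{l:shear} and \eqref{first}--\eqref{bbound}, for large $\mu$ we have
\begin{equation}\label{west}
\|u'-u\|_{L^\infty}\le C\theta,\qquad\|u'-u\|_V^2\le CA^2|U|+C\int_QB^2\le C\theta^{1/6}.
\end{equation}
The two shears act on disjoint time intervals, so the differentials of the flow of $\ee_0+W$ are bounded by $CA\theta^{-1/2}$. Let $X'$ be the flow of $u'$. For small $\theta$ it follows that
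\begin{equation}\label{passage}
|\nabla X'|\le\theta^{-1}\quad\text{along any arc of trajectory that is part of one passage through }\cT .
\end{equation}

Next we compute $\tau^W$. For $t\le\ell$ it equals $\tau^1$. For $t\ge\ell$ put $N=\cos(\mu y_2)\,\ee_1\otimes\ee_2$, and use \eqref{onepass} with $t_0=\ell$ together with Lemma \ref{l:shear}. Omitting the argument $y$, we get, uniformly as $\mu\to\infty$,
\begin{align*}
\tau^W(t)={}&e^{\ell-t}\big(I+b(t)N\big)\tau^1(\ell)\big(I+b(t)N\big)^T\\
&+\int_\ell^te^{s-t}\big(I+(b(t)-b(s))N\big)g(s)\big(I+(b(t)-b(s))N\big)^T\,ds+o(1).
\end{align*}
Deleting $b(s)$ changes the integral by at most $C(B+B^2)$. What remains is
\[
(I+bN)\tau^1(I+bN)^T=\tau^1+b\,(N\tau^1+\tau^1N^T)+b^2\tau^1_{22}\cos^2(\mu y_2)\,\ee_1\otimes\ee_1 .
\]
By \eqref{mclose}, $|b^2\tau^1_{22}-2\chi^2\tilde\phi^2|\le b^2$. Hence, for large $\mu$ and all $t\in[0,2\ell]$,
\[
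\big|\tau^W-\tau-\chi^2\tilde\phi^2\,(1+\cos2\mu y_2)\,\ee_1\otimes\ee_1\big|\le CA^2(1+B)\mathbf 1_U+CB^2 .
\]
By \eqref{Bdef} and the Cauchy--Schwarz inequality, the integral of the right hand side over $Q$ is at most $C(A^2\theta^{1/2}+A^{-1})=C\theta^{1/6}$. Using \eqref{sparse} we conclude that
\begin{equation}\label{local}
\sup_{t\in[0,2\ell]}\int_Q\big|\tau^W-\tau-h\,(1+\cos2\mu y_2)\,\chi^2\phi^2\,\ee_1\otimes\ee_1\big|\,dy\le C\theta^{1/6}.
\end{equation}
By Lemma \ref{l:osc} we can fix $\mu$ so large that also
\begin{equation}\label{fast}
[h\cos(2\mu y_2)S]\le\theta .
\end{equation}

\subsection{Stability of the new field}
A trajectory of $u'$ enters $\cT$ through $\Psi(\{0\}\times U)$ and leaves it through $\Psi(\{2\ell\}\times U)$. It then follows the trajectory of $u$ issued from some point $\Psi(0,y')$ with $y'\in U$. By \eqref{noreturn}, it stays outside $\cT$ for a time at least $T$.

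An arc of duration $s$ therefore consists of $n\le1+s/T$ complete or partial passages and of at most $n+1$ arcs of trajectories of $u$. By \eqref{stable} and \eqref{passage},
\[
|\nabla X'_s|^2\le M\,(M\theta^{-2})^{1+s/T}e^{(1-2\eta)s}\le M^2\theta^{-2}e^{(1-\eta)s},
\]
provided that $\log(M\theta^{-2})\le\eta T=\eta\theta^{-1/2}$. This holds for small $\theta$. So $u'$ is stable and
\begin{equation}\label{sup}
\|\sigma_{u'}\|_{L^\infty}\le C\theta^{-2}.
\end{equation}

\subsection{Estimates on the new stress}
Let $\Sigma=\sigma_{u'}-\sigma_u$. If $X_r(x)\notin\cT$ for $0<r<s$, the integral terms in \eqref{duhamel} for $u$ and $u'$ coincide. Hence
\begin{equation}\label{decay}
|\Sigma(X_s(x))|\le Me^{-2\eta s}|\Sigma(x)| .
\end{equation}
By \eqref{noreturn}, the backward trajectory of a point of $\Psi(\{0\}\times U)$ stays outside $\cT$ for a time $T$. So \eqref{sup} and \eqref{decay} give $|\Sigma|\le C\theta^{-2}e^{-2\eta T}$ on this face of the tube.

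Let $\tau'$ be the tensor $\sigma_{u'}$ in the coordinates of the box. Both $\tau'$ and $\tau^W$ satisfy \eqref{onepass}. By \eqref{passage}, for small $\theta$,
\begin{equation}\label{compare}
|\tau'-\tau^W|\le C\theta^{-4}e^{-2\eta T}\le\theta\qquad\text{on }[0,2\ell]\times U .
\end{equation}
Since $\chi(2\ell)=0$, estimates \eqref{local} and \eqref{compare} yield $\int_U|\Sigma(\Psi(2\ell,y))|\,dy\le C\theta^{1/6}$.

Now let $x\notin\cT$. If its backward trajectory never meets $\cT$, then $\Sigma(x)=0$. Otherwise $x=X_s(\Psi(2\ell,y))$ for some $y\in U$ and $s>0$, and the arc between the two points lies outside $\cT$. The map $(s,y)\mapsto X_s(\Psi(2\ell,y))$ has Jacobian $1$. By \eqref{decay} and the area formula,
\[
\int_{\Omega\setminus\cT}|\Sigma|\le\frac M{2\eta}\int_U|\Sigma(\Psi(2\ell,y))|\,dy\le C\theta^{1/6}.
\]
Together with \eqref{local} and \eqref{compare}, this proves
\[
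\|\Sigma-\tilde S\|_{L^1(\Omega)}\le C\theta^{1/6},\qquad\text{where}\quad\tilde S:=h\,(1+\cos2\mu y_2)\,S .
\]
By \eqref{sparse} and \eqref{fast} we have $[\tilde S-S]\le2\theta$. Since $\tilde S\ge0$, this also gives $\|\tilde S\|_{L^1}\le\int\tr\tilde S\le\int\tr S+2\theta$. Recalling \eqref{west} and taking $\theta$ small, we obtain Proposition \ref{p:box}.\qed

\subsection{Proof of Proposition \ref{p:step}}
We first record how small errors are absorbed.

\begin{lemma}\label{l:absorb}
Let $(u,R)$ be a subsolution, let $u'$ be stable, and let $\tilde R\in L^1(\Omega;\Sym)$ be positive semidefinite. Assume that
\[
\|u'-u\|_V+[\sigma_{u'}+\tilde R-\sigma_u-R]<\eps\le1 .
\]
Then there is a subsolution $(u',R')$ with $\|R'-\tilde R\|_{L^1}+|d(u',R')-d(u,R)|\le C\eps$, where $C$ depends only on the data and on $\|u\|_V$.
\end{lemma}

\begin{proof}
The viscous and inertial terms of $\cR_{u'}$ and $\cR_u$ differ by the action of a symmetric tensor of $L^1$ norm at most $C\eps$. By \eqref{subsol} and the definition of $[\,\cdot\,]$, there is $E$ with $\|E\|_{L^1}\le C\eps$ such that $\langle\cR_{u'},\varphi\rangle=\int(\tilde R+E):\nabla\varphi$ for all $\varphi\in\cV$. Take $R'=\tilde R+E^\sharp$. The bound on the defect follows because $[\,\cdot\,]$ controls the integral of the trace.
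\end{proof}

Let $(u,R)$ be a subsolution and let $\eps'>0$ be small. Choose $\bar R\in C(\overline\Omega;\Sym_+)$ with $\|\bar R-R\|_{L^1}\le\eps'$, and an open set $\Omega'\Subset\Omega$ with $\int_{\Omega'}\tr\bar R>\frac45\int_\Omega\tr\bar R$. Let $v\in\cV$ equal a nonzero constant on $\Omega'$. For all but countably many $a\in\R$, the field $u_0=u+av$ is nonzero a.e. in $\Omega'$. By Lemma \ref{l:stable}(iii) we can take such an $a$ so small that $u_0$ is stable and $\|u_0-u\|_{C^1}+\|\sigma_{u_0}-\sigma_u\|_{L^1}\le\eps'$.

Let $x_0\in\Omega'$ with $u_0(x_0)\ne0$. The largest eigenvalue of $\bar R(x_0)$ is at least one third of its trace. Hence there is a unit vector $e$, not parallel to $u_0(x_0)$, such that
\[
\tfrac14\tr\bar R(x_0)\;e\otimes e<\bar R(x_0).
\]
Take flow boxes for $u_0$ with $\Psi(0)=x_0$ and $\partial_1\Psi(0)\parallel e$. In \eqref{sheet} choose $\chi^2\phi^2$ to be $\frac14\tr\bar R(x_0)|\partial_1\Psi(0)|^{-2}$ times a cutoff with values in $[0,1]$, equal to $1$ on nine tenths of $(\ell,2\ell)\times Q$. Since $\frac14\cdot\frac13\cdot\frac9{10}>\frac1{16}$, for all small $\ell$ we have
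\[
S\le\bar R,\qquad\int_{\cB}\tr S\ge\frac1{16}\int_{\cB}\tr\bar R .
\]
As $\ell\to0$ these boxes shrink to $x_0$ with bounded eccentricity. By Vitali's covering theorem, finitely many disjoint boxes $\cB_1,\dots,\cB_k$ of this kind carry at least $\frac45$ of $\int_\Omega\tr\bar R$. Their sheet stresses $S_j$ satisfy
\[
\tilde R:=\bar R-\sum_jS_j\ge0,\qquad\int_\Omega\tr\tilde R\le\frac{19}{20}\int_\Omega\tr\bar R .
\]
We apply Proposition \ref{p:box} successively in $\cB_1,\dots,\cB_k$, each time with tolerance $\eps'/k$. This is allowed because a perturbation in one box leaves the field unchanged in the others. The result is a stable field $u'$ with
\begin{gather*}
\|u'-u\|_V+\|u'-u\|_{L^\infty}+[\sigma_{u'}+\tilde R-\sigma_u-R]\le C\eps',\qquad\|\sigma_{u'}-\sigma_u\|_{L^1}\le\int_\Omega\tr R+C\eps',
\end{gather*}
where $C$ depends only on $\Omega$. Lemma \ref{l:absorb} provides $R'$, and (a)--(d) hold if $\eps'$ is small enough.\qed

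\section{Proof of the existence theorem}

\subsection{From subsolutions to solutions}

\begin{prop}\label{p:limit}
Let $(u_0,R_0)$ be a subsolution and let $\delta\in\R$ satisfy $\delta>d(u_0,R_0)$. Then there are infinitely many weak solutions with {\rm(P)} and $\cE(u,\sigma)=\delta$. Moreover $u_0$ is a limit in $V$ of their velocities.
\end{prop}

\begin{proof}
Adding $cI$ with $c\ge0$ to $R$ preserves \eqref{subsol}. It raises $\int\tr R$ by twice as much as it raises the defect.

Fix $\eps>0$ and let $\gamma_q=2^{-q}(\delta-d(u_0,R_0))$. We construct subsolutions $(u_q,R_q)$ with defect $\delta-\gamma_q$. Given $(u_q,R_q)$, apply Proposition \ref{p:step} with tolerance $\min\{\gamma_q/2,2^{-q-1}\eps\}$. The new defect lies between $\delta-\frac32\gamma_q$ and $\delta-\frac12\gamma_q$. We add a multiple of $I$ to make it equal to $\delta-\gamma_{q+1}$. The numbers $r_q=\int\tr R_q$ then satisfy
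\[
r_{q+1}\le\tfrac{19}{20}r_q+3\gamma_q ,
\]
so $\sum_qr_q<\infty$. By (a) and (b), $u_q\to u$ in $V\cap C(\overline\Omega)$ and $\sigma_{u_q}\to\sigma$ in $L^1$, with $\|u-u_0\|_V\le\eps$. Since $R_q\to0$ in $L^1$, we get \eqref{momentum} and $\cE(u,\sigma)=\delta$. Lemma \ref{l:limit} gives \eqref{renorm} and (P).

Finally, let $v\in\cV\setminus\{0\}$. By Lemmas \ref{l:stable}(iii) and \ref{l:absorb}, for all small $a$ the field $u_0+av$ is the velocity of a subsolution with defect less than $\delta$. Each of these fields lies in the closure of the set of velocities of solutions with (P) and $\cE=\delta$. That set is therefore infinite.
\end{proof}

\subsection{Proof of Theorem \ref{t:exist}}\label{s:start}
By Proposition \ref{p:limit} it suffices to find, for each $\delta>0$, a subsolution with defect less than $\delta$. Fix $\kappa\in[\frac14,\frac12)$ and $\eps>0$.

\emph{Step 1: there is $v\in\cK$ such that}
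\begin{equation}\label{VI}
\langle\cR_v,\varphi-v\rangle\le\eps\qquad\text{for all }\varphi\in\cK .
\end{equation}
By \eqref{resenergy}, for $u,\varphi\in\cK$ we have $\langle\cR_u,\varphi-u\rangle=J(u,\sigma_u;\varphi)$, where
\[
J(u,\sigma;\varphi):=\int_\Omega\Big(\nu\nabla u:\nabla(u-\varphi)+\varrho\,u\otimes u:\nabla\varphi+\sigma:\big(\tfrac12I-D\varphi\big)-\tfrac32\Big)+\langle f,\varphi-u\rangle .
\]
Since $D\varphi\le\frac12I$, this expression is nondecreasing in $\sigma$. It is also weakly lower semicontinuous in $u\in V$.

Let $(\varphi_i)$ be dense in $\cK$ for the norm of $V$, and let $\cK_n$ be the convex hull of $\varphi_1,\dots,\varphi_n$. The map $u\mapsto\cR_u$ is continuous on $\cK_n$ by Lemma \ref{l:stable}(iii). A variational inequality for a continuous map on a compact convex set in finite dimension always has a solution \cite{HS}. So there is $u_n\in\cK_n$ with $J(u_n,\sigma_{u_n};\varphi)\le0$ for all $\varphi\in\cK_n$.

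Along a subsequence, $u_n\rightharpoonup u$ in $V$ and $\sigma_{u_n}$ converges weakly in $L^2$. Let $\sigma$ be given by Lemma \ref{l:lsc}. Then $J(u,\sigma;\varphi)\le0$ for every $\varphi=\varphi_i$, and hence for every $\varphi\in\cK$.

By Mazur's lemma there are $v_n\in\cK$ with $v_n\to u$ in $V$. By Lemma \ref{l:lsc}, $\sigma_{v_n}\to\sigma$ in $L^2$. As $\cK$ is bounded in $V$, we have $J(v_n,\sigma_{v_n};\varphi)\to J(u,\sigma;\varphi)$ uniformly in $\varphi\in\cK$. So $v=v_n$ satisfies \eqref{VI} for large $n$.

\emph{Step 2: the multiplier.} Let $a=\langle\cR_v,v\rangle=-\cE(v,\sigma_v)$. Taking $\varphi=0$ in \eqref{VI} gives $a\ge-\eps$. Since $\tr\sigma_v\ge3$, we also have $a\le\langle f,v\rangle\le C_f$, with $C_f$ independent of $\kappa$ and $\eps$. Put $r=(a+2\eps)/\kappa>0$, and consider the convex set
\[
\mathcal C:=\Big\{\varphi\mapsto\int_\Omega R:\nabla\varphi\ :\ R\in L^2(\Omega;\Sym),\ R\ge0,\ \int_\Omega\tr R\le r\Big\}\subset V' .
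\]
We claim that $\cR_v$ lies in its closure. If not, the Hahn--Banach theorem gives $\varphi\in V\setminus\{0\}$ such that
\[
\langle\cR_v,\varphi\rangle>\sup_{g\in\mathcal C}\langle g,\varphi\rangle=r\operatorname*{ess\,sup}_\Omega\lambda_{\max}(D\varphi).
\]
The essential supremum is then finite, and it is positive because $D\varphi$ is trace free and nonzero. We normalize it to be $\kappa$. Lemma \ref{l:density} and \eqref{VI} give $\langle\cR_v,\varphi\rangle\le a+\eps<r\kappa$, a contradiction.

We approximate $\cR_v$ by an element of $\mathcal C$ and treat the remainder with \eqref{antidiv} and \eqref{sharp}. This yields a subsolution $(v,R)$ with $\int\tr R\le r+\eps$. Its defect satisfies
\[
d(v,R)\le-a+\frac{r+\eps}2\le\Big(\frac1{2\kappa}-1\Big)C_f+5\eps .
\]
This is less than $\delta$ if $\kappa$ is close to $\frac12$ and $\eps$ is small.\qed

\section{The exact energy balance}

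\subsection{Proof of Theorem \ref{t:energy}}
Let $\cG(\varrho,\nu)$ be the set of forces that admit a subsolution with negative defect. Item (i) is Proposition \ref{p:limit} with $\delta=0$.

\emph{Openness.} Let $(u,R)$ be a subsolution for $f$, and let $E$ represent $g\in H^{-1}$ as in \eqref{antidiv}. Then $(u,R+E^\sharp)$ is a subsolution for $f+g$, and the defect changes by $O(\|g\|_{H^{-1}})$.

\emph{Density.} Let $f\in H^{-1}$ and $\eps>0$. By Section \ref{s:start} there is a subsolution $(u,R)$ with defect less than $\eps^2/4$. By Lemmas \ref{l:stable}(iii) and \ref{l:absorb} we may assume that $u\not\equiv0$. Take a flow box for $u$ with $|\cB|^{1/2}\le\eps/10$. Choose a nonzero $\chi\in C_c^\infty((0,\ell))$ and a nonzero divergence-free $\xi\in C_c^\infty(Q;\R^2)$, with flow $\Xi$.

Let $c_\lambda(t)=a_\lambda\lambda^{-2}\chi(t)\sin\lambda t$. Let $Y_\lambda$ be the volume preserving diffeomorphism given by $(t,y)\mapsto(t,\Xi_{c_\lambda(t)}(y))$ in the box and by the identity outside. It pushes $u$ forward to $u_\lambda=u+w_\lambda$, where $w_\lambda$ equals $(0,c_\lambda'(t)\xi(y))$ in the coordinates of the box. For $a_\lambda=1$ the norm $\|w_\lambda\|_V$ has a positive limit as $\lambda\to\infty$. We can therefore choose bounded $a_\lambda$ such that $\|w_\lambda\|_V=\eps$.

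Then $w_\lambda\to0$ uniformly and weakly in $V$, and $Y_\lambda\to\mathrm{id}$ in $C^1$. The flow of $u_\lambda$ is $Y_\lambda\circ X_s\circ Y_\lambda^{-1}$. Hence $u_\lambda$ is stable with uniform constants, and $\sigma_{u_\lambda}\to\sigma_u$ uniformly.

Set $f_\lambda=f-(\nu+1)\Delta w_\lambda$, so that $\|f_\lambda-f\|_{H^{-1}}\le(\nu+1)\eps$. The pair $(u_\lambda,R+E_\lambda^\sharp)$ is a subsolution for $f_\lambda$, where
\[
E_\lambda=2Dw_\lambda+\varrho\,(u_\lambda\otimes u_\lambda-u\otimes u)+\sigma_u-\sigma_{u_\lambda},\qquad\|E_\lambda\|_{L^1}\le2|\cB|^{1/2}\eps+o(1).
\]
Moreover
\[
\nu\|u_\lambda\|_V^2-\langle f_\lambda,u_\lambda\rangle=\nu\|u\|_V^2-\langle f,u\rangle-\eps^2+o(1).
\]
By \eqref{sharp}, the new defect is at most $\frac14\eps^2-\eps^2+5|\cB|^{1/2}\eps+o(1)\le-\frac14\eps^2+o(1)$. So $f_\lambda\in\cG(\varrho,\nu)$ for large $\lambda$, which proves (ii).

\emph{Large forces.} By \eqref{antidiv} and \eqref{sharp} there is a positive semidefinite $R_f\in L^2$ with $\langle f,\varphi\rangle=\int R_f:\nabla\varphi$ on $\cV$. Consider the fields
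\[
v=\curl\big(H(x-x_0)\,a\big)\in\cV,\qquad a\in\R^3,
\]
where $H$ is a radial mollifier with small support and $x_0\in\Omega$. The flow of $v$ rotates each sphere centred at $x_0$ rigidly about the axis $a$. Hence $|\nabla X_s|\le C(1+s)$, and $v$ is stable however large $a$ is.

We have $\langle f,v\rangle=a\cdot(H*\curl f)(x_0)$. Since $\curl f\ne0$, we can fix $H$, $x_0$ and $a$ such that
\[
\langle f,v\rangle\ge1+\frac12\int_\Omega\tr R_f .
\]
Let $E=\varrho\,v\otimes v-2\nu Dv-\sigma_v$. Then $(v,\Lambda R_f+E^\sharp)$ is a subsolution for the force $\Lambda f$, for every $\Lambda\ge0$. Its defect is at most $C-\Lambda$, where $C$ depends only on $\Omega$, $v$ and $N$. This proves (iii).

The last assertion of the theorem follows by taking $\Lambda=\We/\alpha$, since $\varrho=\Rey/(\alpha\We)$ stays bounded as $\We\to\infty$.\qed

\end{document}
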